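\documentclass[preprint,prd,nofootinbib]{revtex4}

\usepackage{amsmath}
\begin{document}

\title{String tension to all orders in the temperature from gauge/string duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the superstring dual to a heavy quark anti-quark pair in the space of D4-branes compactified on a circle with two R-symmetry twists. The quarks are confined below a critical temperature $T_C$. We find the world sheet spectrum in closed form and show that all modes are massive except the two transverse displacements. The string tension therefore decreases as $-\pi T^2/3$, as expected for a four dimensional gauge theory, and its whole low temperature expansion is accessible to world sheet perturbation theory. The terms up to $T^6$ are known to be universal. We calculate the leading strong coupling value of every remaining coefficient, starting with that of $T^8$. These coefficients arise at three and four loops and are all negative. We also obtain the two leading non universal parameters of the flux tube S-matrix.
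\end{abstract}

\maketitle

\section{Introduction}

In a confining gauge theory the free energy of a heavy quark anti-quark pair grows linearly with their separation. The slope is the string tension $\sigma(T)$, which decreases with the temperature and vanishes in the deconfined phase. This function carries information about the internal structure of the flux tube, but it cannot be calculated in gauge theory perturbation theory.

Gauge/string duality \cite{Malda,Witten} gives access to it at strong coupling. The pair is represented by a string with endpoints on the boundary of a curved space \cite{RY,MaldaPRL}, and there is confinement when the warp factor has a positive minimum \cite{Kinar}. Boschi-Filho, Braga and Ferreira \cite{BBF} considered a classical string in an AdS Schwarzschild space with an infrared cut off. They found a deconfining transition and $\sigma(T)=\sigma\sqrt{1-(T/T_C)^4}$, where $\sigma$ is the zero temperature tension. As they pointed out, the resulting $-T^4$ correction disagrees with the $-T^2$ behavior found for fluctuating strings \cite{PA} and on the lattice \cite{deForcrand,Kaczmarek}. In the space without horizon, which dominates at low temperatures \cite{Herzog}, the classical tension does not depend on $T$ at all. They asked for a holographic model with the correct low temperature behavior. Other treatments, using deformed black hole metrics or thermal probe strings, can be found in \cite{AZ,GG}.

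The effective theory of long strings \cite{PS,LW,AK,DFG,AKom} has since shown what such a model should give. If the two transverse displacements are the only massless modes on the string, then
\begin{equation}
\label{EST}
\sigma(T)=\sigma\sqrt{1-\frac{2\pi T^2}{3\sigma}}\;-\;\frac{128\pi^6}{225}\,\alpha_3\,\frac{T^8}{\sigma^3}+\dots
\end{equation}
The terms up to $T^6$ are fixed by Lorentz invariance \cite{AK}. The first one that depends on the gauge theory involves a parameter $\alpha_3$ of the world sheet S-matrix, for which the bootstrap gives a lower bound \cite{Boot}. Its three dimensional analogue has been measured on the lattice \cite{Caselle}.

On the holographic side, the one loop spectrum of the string in Witten's D4-brane model was obtained in \cite{BCMP}, and strings winding the thermal circle were quantized in \cite{BCM,BCCCM}. The work closest to ours is that of Aharony and Karzbrun \cite{AK}. They integrated out the massive world sheet fields up to six derivatives, which is the order of the $T^6$ term, and found the Nambu-Goto action. They also noted an obstacle to a complete calculation. All the backgrounds they examined have additional scalars that are classically massless. These acquire a gap only non perturbatively, and their contribution to the low energy action was left undetermined. In Witten's model there are four of them, so that perturbation theory gives $-\pi T^2$ instead of $-\pi T^2/3$.

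Here we show that this obstacle is absent in the D4-brane space with two rotation parameters of Cs\'aki, Russo, Sfetsos and Terning \cite{CRST}. We find that the six internal bosons and all the fermions of the Green-Schwarz string are massive at tree level. We then calculate the coefficient of every power of $T$ in $\sigma(T)$, each at its leading order for large 't Hooft coupling $\lambda$. The result is eq. (\ref{main}). It determines $\alpha_3$ and the infinite series of terms omitted in eq. (\ref{EST}). We work at $N=\infty$ and in world sheet perturbation theory, which we take, as in \cite{AK}, to preserve four dimensional Poincar\'e invariance.

\section{Quark anti-quark potential in the twisted D4-brane space}

Consider $N$ D4-branes on a supersymmetry breaking circle of radius $1/M$ \cite{Witten}. We accompany the translation around the circle by rotations in two planes of the $SO(5)$ R-symmetry,
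\begin{equation}
\label{twist}
(\tau,\phi_1,\phi_2)\sim\Big(\tau+\frac{2\pi}{M},\;\phi_1+\frac{2\pi\Omega_1}{M},\;\phi_2+\frac{2\pi\Omega_2}{M}\Big).
\end{equation}
The dual space is the analytic continuation of the rotating D4-brane solution \cite{Russo,CRST,HO}. Its string frame metric, dilaton and Ramond-Ramond potential can be written as
\begin{align}
\label{metric}
ds^2&=W\Big[dx^\mu dx_\mu+\Big(1-\frac{w_*^2}{w^2}\Big)d\tau^2+\frac{dr^2}{w^2-w_*^2}\Big]\nonumber\\
&\quad+\frac1W\Big[r^2d\mu_0^2+\sum_{i=1}^2(r^2-l_i^2)\big(d\mu_i^2+\mu_i^2D\phi_i^2\big)\Big],\\
\label{RR}
e^\Phi&=g_sW^{1/2},\qquad g_sC_5=\Big(W^2d\tau-w_*\sum_{i=1}^2l_i\mu_i^2d\phi_i\Big)\wedge d^4x\,.
\end{align}
Here $x^\mu$ are the four gauge theory coordinates, $\mu_0^2+\mu_1^2+\mu_2^2=1$, and
\begin{gather}
\label{warp}
w^2=\frac{(r^2-l_1^2)(r^2-l_2^2)}{R^3\,r}\,,\qquad
W^2=w^2\Big(1+\sum_{i=1}^2\frac{l_i^2\mu_i^2}{r^2-l_i^2}\Big),\\
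D\phi_i=d\phi_i-\frac{w_*l_i}{r^2-l_i^2}\,d\tau\,,\qquad R^3=\pi g_sN\alpha'^{3/2}=\frac{\lambda\alpha'}{2M}\,.\nonumber
\end{gather}
There is no NS-NS two-form. The space ends at a radius $r_*>l_1,l_2$, the function $w(r)$ is increasing for $r\ge r_*$, and $w_*=w(r_*)$.

The metric is smooth at $r_*$ if $M=w'(r_*)$ and $\Omega_i=w_*l_i/(r_*^2-l_i^2)$. Setting $\nu=w_*/2r_*$ and $l_i=r_*\tanh(\eta_i/2)$, the second condition reads $\Omega_i=\nu\sinh\eta_i$. The first condition and eq. (\ref{warp}) then give
\begin{equation}
\label{nu}
M=\nu+\nu_1+\nu_2\,,\qquad w_*=2R^3\nu(\nu+\nu_1)(\nu+\nu_2)\,,\qquad \nu_i=\sqrt{\nu^2+\Omega_i^2}\,.
\end{equation}
We will keep the twists fixed in the range
\begin{equation}
\label{range}
\Omega_1>0\,,\qquad\Omega_2>0\,,\qquad\Omega_1+\Omega_2<M\,,
\end{equation}
where eq. (\ref{nu}) has exactly one solution $\nu>0$.

At finite temperature the Euclidean time $x^0$ has period $1/T$. As usual, we compare the space (\ref{metric}) with the black D4-brane, obtained by setting $l_i=0$ and exchanging $\tau$ with $x^0$. Its horizon radius $r_T$ satisfies $w_T\equiv(r_T/R)^{3/2}=R^3(4\pi T/3)^3$. The identification (\ref{twist}) acts freely on the black brane, so its action does not depend on the twists.

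According to eq. (2.27) of ref. \cite{CRST}, the Euclidean action of the solution (\ref{metric}) per unit brane volume is $-c\,w_*^2$, with $c>0$ independent of $l_i$. For the black brane it is therefore $-c\,w_T^2$. There is a first order transition when $w_T=w_*$, that is, at
\begin{equation}
\label{TC}
T_C=\frac{3}{4\pi}\big[\,2\nu(\nu+\nu_1)(\nu+\nu_2)\,\big]^{1/3}.
\end{equation}
Without twists this reduces to the familiar value $M/2\pi$.

The free energy $F(L,T)$ of a pair at distance $L$ is obtained from the world sheets that end on two Polyakov loops. We place both loops at the pole $\mu_0=1$, subtract the mass $(1/2\pi\alpha')\int_0^\infty dr$ for each quark, and define $\sigma(T)=\lim_{L\to\infty}F/L$.

\subsection{Deconfined phase: $T>T_C$}

In the black brane space the thermal circle shrinks at the horizon. For large $L$ the dominant configuration consists of two straight strings ending there \cite{RTY,BISY}. Since $g_{00}\,g_{rr}=1$, its classical free energy is $F=-r_T/\pi\alpha'$. This does not depend on $L$, so $\sigma(T)=0$.

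\subsection{Confined phase: $T<T_C$}

Equation (\ref{warp}) shows that $W\ge w$, so the area of a world sheet can only decrease when it is projected onto $\mu_0=1$ at fixed $\tau$. The Nambu-Goto energy of a profile $r(x)$ on this axis is $(1/2\pi\alpha')\int dx\,w\,[1+r'^2/(w^2-w_*^2)]^{1/2}$. For a U-shaped string with turning point $r_m$ and $w_m=w(r_m)$, the first integral of the equation of motion gives
\begin{align}
L&=2w_m\int_{r_m}^\infty\frac{dr}{\sqrt{(w^2-w_*^2)(w^2-w_m^2)}}\,,\\
F&=\frac{w_mL}{2\pi\alpha'}+\frac1{\pi\alpha'}\Big\{\int_{r_m}^\infty\Big(\sqrt{\frac{w^2-w_m^2}{w^2-w_*^2}}-1\Big)dr-r_m\Big\}.
\end{align}
When $r_m\to r_*$ the distance diverges and $F\simeq\sigma_{cl}L-r_*/\pi\alpha'$, with
\begin{equation}
\label{scl}
\sigma_{cl}=\frac{w_*}{2\pi\alpha'}=\frac{\lambda}{2\pi M}\,\nu(\nu+\nu_1)(\nu+\nu_2)\,.
\end{equation}
This classical tension, and the fact that it is attained at the poles, were found in \cite{CRST}. It does not depend on $T$.

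Apart from its two ends, a long string lies at $r=r_*$, $\mu_0=1$. So $\sigma(T)$ is the free energy density of the world sheet theory at this point. When both twists are non zero the point is an isolated minimum of $W$. There is an equivalent minimum at $\mu_0=-1$, but a kink joining the two has a mass of order $\lambda M$ and does not affect the expansions below.

Near the minimum we introduce polar coordinates $(y_A,\psi_A)$, $A=0,1,2$, on three planes:
\begin{equation}
y_0^2=\frac{2(r-r_*)}{w_*M}\,,\quad\psi_0=M\tau\,,\qquad
y_i^2=\frac{(r_*^2-l_i^2)\mu_i^2}{w_*^2}\,,\quad\psi_i=\phi_i-\Omega_i\tau\,.
\end{equation}
Then $w^2-w_*^2\simeq w_*^2M^2y_0^2$ and $l_i\mu_i^2=w_*\Omega_iy_i^2$. To quadratic order in the $y_A$ we find $W^2=w_*^2(1+\sum_Am_A^2y_A^2)$, where
\begin{equation}
\label{mB}
(m_0,m_1,m_2)=(M,\Omega_1,\Omega_2)\,.
\end{equation}
The terms $y_i^2d\tau$ cancel in eq. (\ref{RR}), and the background becomes
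\begin{align}
\label{tip}
ds^2&\simeq w_*\Big[\Big(1+\frac12\sum_Am_A^2y_A^2\Big)dx^\mu dx_\mu+\sum_A\big(dy_A^2+y_A^2d\psi_A^2\big)\Big],\\
\label{flux}
g_s\,dC_5&\simeq2w_*^2\,\big(Mv_0-\Omega_1v_1-\Omega_2v_2\big)\wedge d^4x\,,
\end{align}
where $v_A=y_Ady_A\wedge d\psi_A$ are the area forms of the planes.

\section{Thermal corrections to the string tension}

The world sheet loop expansion is an expansion in $M^2/\sigma\sim1/\lambda$. From now on $\sigma=\sigma_{cl}[1+O(1/\lambda)]$ denotes the exact zero temperature tension.

\subsection{World sheet spectrum}

Any minimal surface of the flat four dimensional space at $y_A=0$ is a classical solution. We will need the fluctuations around a general one. Let $h_{ab}$ be its induced metric in gauge theory units, $K^I_{ab}$ ($I=2,3$) its extrinsic curvature and ${\cal A}_a$ the $SO(2)$ connection of its normal bundle.

Inserting the metric (\ref{tip}) in the Nambu-Goto action and using Cartesian coordinates $\vec y_A$ on each plane, we get
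\begin{equation}
\label{SB}
S_B=\sigma_{cl}\int d^2\xi\sqrt h\,\Big[1+\frac12\sum_A\big(h^{ab}\partial_a\vec y_A\cdot\partial_b\vec y_A+m_A^2\,\vec y_A^{\;2}\big)\Big].
\end{equation}
These are six minimally coupled real scalars, two for each mass in eq. (\ref{mB}).

The quadratic Green-Schwarz Lagrangian in Lorentzian signature is proportional to \cite{CLPS,Wulff}
\begin{equation}
\bar\Theta\big(\sqrt{-g}\,g^{ab}-\epsilon^{ab}\Gamma_{11}\big)\Gamma_a\Big(\nabla_b+\frac18\,{\cal S}\,\Gamma_b\Big)\Theta\,,\qquad
{\cal S}=\frac{e^\Phi}{4!}F_{MNPQ}\Gamma^{MNPQ},
\end{equation}
where $g_{ab}=w_*h_{ab}$ and $F_4$ is the Hodge dual of $dC_5$. We rotate $\Theta$ to a frame adapted to the surface \cite{DGT,Forini} and fix $\kappa$-symmetry by requiring a definite chirality under the normal $SO(8)$. The two terms in the first bracket then contribute equally. The extrinsic curvature in $\nabla_b$ enters through $\Gamma^a\Gamma^bK^I_{ab}$, which vanishes on a minimal surface. Since $F_4$ is purely internal, $\Gamma^a{\cal S}\Gamma_a=2{\cal S}$. In gauge theory units the fermion operator is thus
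\begin{equation}
\label{Dirac}
\Gamma^a\Big(\nabla^{(h)}_a+\frac12{\cal A}_a\Gamma_{23}\Big)+\frac14\sqrt{w_*}\,{\cal S}\,.
\end{equation}

Let $\gamma_A$ be the product of the two Dirac matrices of the plane $A$. Passing to an orthonormal frame divides the form (\ref{flux}) by $w_*^3$, and $e^\Phi=g_s\sqrt{w_*}$. Up to an overall sign,
\begin{equation}
\frac14\sqrt{w_*}\,{\cal S}=\frac12\big(M\gamma_1\gamma_2-\Omega_1\gamma_0\gamma_2-\Omega_2\gamma_0\gamma_1\big).
\end{equation}
We diagonalize simultaneously $\gamma_A=is_A$ and $\Gamma_{23}=is_\perp$, with $s_A,s_\perp=\pm1$. The absolute value of the mass is $|Ms_0-\Omega_1s_1-\Omega_2s_2|/2$. The chirality condition fixes $s_\perp s_0s_1s_2$, and the Majorana condition relates components with all four signs reversed. So we may take the four components with $s_\perp=1$ as independent. They are two dimensional Dirac fermions with charge $1/2$ under ${\cal A}_a$ and masses
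\begin{equation}
\label{mF}
m_f=\frac12\,(M\pm\Omega_1\pm\Omega_2)\,,\qquad f=1,\dots,4\,.
\end{equation}

The masses satisfy $\sum_Am_A^2=\sum_fm_f^2$, which is the condition for one loop finiteness. For $\Omega_i=0$ they reduce to those of ref. \cite{BCMP}. In the range (\ref{range}) they are all positive, and the smallest one is
\begin{equation}
\label{gap}
m=\min\Big\{\Omega_1,\;\Omega_2,\;\frac12(M-\Omega_1-\Omega_2)\Big\}.
\end{equation}
The only massless fields are the two displacements $X^I$.

At one loop the thermal correction is the free energy of an ideal gas of these modes on the flat world sheet. For all $T<T_C$,
\begin{equation}
\label{oneloop}
\sigma(T)=\sigma-\frac{\pi}{3}T^2-\frac{2T}{\pi}\sum_{n=1}^\infty\frac1n\Big[\sum_Am_AK_1\Big(\frac{nm_A}{T}\Big)-(-1)^n\sum_fm_fK_1\Big(\frac{nm_f}{T}\Big)\Big]+O\Big(\frac{M^2}{\lambda}\Big).
\end{equation}
For $T\ll m$ the Bessel functions are exponentially small and we obtain the expected $-T^2$ law. The higher powers of $T$ come from higher loops.

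\subsection{Effective action for the massless modes}

Up to terms exponentially small in $m/T$, the massive fields can be integrated out at zero temperature. This gives a local action for $X^I$. Each massive field is charged under the rotations of the three planes while $X^I$ is neutral, so no vertex is linear in a massive field. The tree level action is therefore exactly the Nambu-Goto action.

At one loop we must add the determinants of the operators in eqs. (\ref{SB}) and (\ref{Dirac}). It is enough to know them on minimal surfaces, because terms proportional to the equation of motion can be removed by a field redefinition. We will only need the terms with negative powers of the masses. These are finite and unambiguous, since counterterms and the Jacobian of the spinor rotation are polynomial in the masses.

The derivative expansion of the determinants is built from the scalar curvature ${\cal R}$ of $h_{ab}$ and the curvature ${\cal F}=\epsilon^{ab}\partial_a{\cal A}_b/\sqrt h$. The constant term renormalizes $\sigma$ and the linear terms are total derivatives. Mixed terms ${\cal R}\nabla^{2j}{\cal F}$ are excluded by charge conjugation. The Euclidean action is then
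\begin{equation}
\label{Seff}
S_{1}=\sum_{j=0}^\infty\int d^2\xi\sqrt h\,\Big[-a_j\,{\cal R}\,(\nabla^2)^j\,{\cal R}+b_j\,{\cal F}\,(\nabla^2)^j\,{\cal F}\Big]+\dots,
\end{equation}
where the dots are at least cubic in the curvatures.

The coefficients follow from standard free field two point functions (see for example \cite{CFL}). Take $h_{ab}=e^{2\varphi}\delta_{ab}$. A real scalar or a Dirac fermion of mass $\mu$ becomes a flat space field of mass $\mu e^\varphi$, and its measure adds the anomaly term $-(1/24\pi)\int(\partial\varphi)^2$. Define the bubble integral
\begin{equation}
\Pi(q)=\frac1{4\pi}\int_0^1\frac{dx}{\mu^2+x(1-x)q^2}=\frac1{4\pi\mu^2}\sum_{n=0}^\infty B_n\Big(-\frac{q^2}{\mu^2}\Big)^n,\qquad B_n=\frac{(n!)^2}{(2n+1)!}\,.
\end{equation}
Omitting terms independent of the momentum $q$, the second order actions are the integrals over $d^2q/(2\pi)^2$ of
\begin{align}
\label{kerB}
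\text{scalar:}\quad&\Big[-\mu^4\Pi-\frac{q^2}{24\pi}\Big]|\varphi|^2,\\
\label{kerF}
\text{fermion:}\quad&\Big[\frac{\mu^2}{2}(q^2+4\mu^2)\Pi-\frac{q^2}{24\pi}\Big]|\varphi|^2+\frac{|{\cal F}|^2}{8\pi}\int_0^1\frac{x(1-x)\,dx}{\mu^2+x(1-x)q^2}\,.
\end{align}
The last term is the vacuum polarization for charge $1/2$.

In both brackets the terms of order $q^2$ cancel, as locality requires. For $n\ge2$ the coefficient of $(-q^2/\mu^2)^n|\varphi|^2$ is $-\mu^2B_n/4\pi$ for the scalar and $\mu^2(4B_n-B_{n-1})/8\pi=-\mu^2B_n/(4\pi n)$ for the fermion. Using ${\cal R}\simeq-2\nabla^2\varphi$ and $n=j+2$, and summing over the spectrum, we obtain
\begin{equation}
\label{ab}
a_j=\frac{B_{j+2}}{16\pi}\Big(P_j+\frac{Q_j}{j+2}\Big),\qquad b_j=\frac{B_{j+1}}{8\pi}\,Q_j\,,
\end{equation}
where
\begin{equation}
P_j=2\sum_{A=0}^2m_A^{-2j-2},\qquad Q_j=\sum_{f=1}^4m_f^{-2j-2}.
\end{equation}

Now choose the static gauge, with $z=x^0+ix^1$ and $\nabla^2\simeq4\partial\bar\partial$. To lowest order $K^I_{ab}=\partial_a\partial_bX^I$ and $\partial\bar\partial X^I=0$. The Gauss and Ricci equations give
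\begin{equation}
\label{RF}
{\cal R}\simeq-8\,\partial^2X^I\,\bar\partial^2X^I,\qquad{\cal F}\simeq-4i\,\epsilon_{IJ}\,\partial^2X^I\,\bar\partial^2X^J,
\end{equation}
where the sign of ${\cal F}$ depends on a choice of orientation. So the terms shown in eq. (\ref{Seff}) start with four fields and $2j+8$ derivatives, while the omitted ones have at least six fields. Equations (\ref{Seff}), (\ref{ab}) and (\ref{RF}) give all the one loop quartic vertices with eight or more derivatives.

\subsection{Low temperature expansion}

The thermal propagator of the massless fields is $-(\delta^{IJ}/4\pi\sigma)\ln|\sin\pi Tz|^2$. After subtracting its zero temperature part it becomes, up to a constant,
\begin{equation}
\frac{\delta^{IJ}}{4\pi\sigma}\sum_{n=1}^\infty\frac{\zeta(2n)}{n}\,T^{2n}\big(z^{2n}+\bar z^{2n}\big).
\end{equation}
The only non vanishing contractions at coincident points are therefore
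\begin{equation}
\label{contr}
\langle\partial^pX^I\,\partial^{2n-p}X^J\rangle=\langle\bar\partial^pX^I\,\bar\partial^{2n-p}X^J\rangle=(-1)^p\,\delta^{IJ}\,\frac{G_n}{\sigma}\,,\qquad G_n=\frac{(2n-1)!\,\zeta(2n)}{2\pi}\,T^{2n}.
\end{equation}
This implies a selection rule. A world sheet scalar has equal numbers of $\partial$ and $\bar\partial$, and each contraction uses an even number of either kind. So the free thermal average of a local scalar operator vanishes unless its number of derivatives is a multiple of four.

Next we identify the relevant diagrams. With canonically normalized fields, a vertex with $2n$ legs generated at $p$ loops carries a factor $\sigma^{-(n-1+p)}$. Odd vertices are forbidden by $X^I\to-X^I$, and quadratic vertices vanish on shell, so $n\ge2$. A connected vacuum diagram whose vertices have $d_v$ derivatives scales, up to logarithms, as
\begin{equation}
\label{count}
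T^2\prod_v\frac{T^{\,d_v-2}}{\sigma^{\,n_v-1+p_v}}\,.
\end{equation}
The Nambu-Goto vertices have $p=0$ and $d=2n$. By themselves they produce $T^8$ only at order $\sigma^{-3}$ and $T^{10}$ only at order $\sigma^{-4}$.

Consider first the powers $T^{4k+8}$, with $k\ge0$. By eq. (\ref{count}) they first appear at order $\sigma^{-2}$, which is three loops, through a single vertex with $(n,p)=(2,1)$. This contribution is the thermal average of the Lagrangian (\ref{Seff}). Odd values of $j$ drop out by the selection rule. For $j=2k$, each $\nabla^2$ acting on the expressions (\ref{RF}) gives a factor 4 and raises the order of both derivatives by one. Then eq. (\ref{contr}) gives
\begin{equation}
\langle{\cal R}(\nabla^2)^{2k}{\cal R}\rangle=128\cdot16^k\,\frac{G_{k+2}^2}{\sigma^2}\,,\qquad
\langle{\cal F}(\nabla^2)^{2k}{\cal F}\rangle=-32\cdot16^k\,\frac{G_{k+2}^2}{\sigma^2}\,.
\end{equation}
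Using eq. (\ref{ab}) and $B_{j+1}=2(2j+5)B_{j+2}/(j+2)$, the contribution to the free energy density is
\begin{equation}
\label{fk}
f_k=-16^k\,(128\,a_{2k}+32\,b_{2k})\,\frac{G_{k+2}^2}{\sigma^2}=-\,C_k\,\Sigma_k\,\frac{T^{4k+8}}{\sigma^2}\,,
\end{equation}
where
\begin{align}
\label{Ck}
C_k&=\frac{2^{4k+1}}{\pi^3}\,\frac{\big[(2k+2)!\,(2k+3)!\,\zeta(2k+4)\big]^2}{(4k+5)!}\,,\\
\label{Sk}
\Sigma_k&=2\sum_{A=0}^2\frac1{m_A^{4k+2}}+\frac{2k+3}{k+1}\sum_{f=1}^4\frac1{m_f^{4k+2}}\,.
\end{align}

The remaining powers $T^{4k+10}$ are absent at order $\sigma^{-2}$, so we go to order $\sigma^{-3}$, which is four loops. Equation (\ref{count}) allows a single vertex with $(n,p)=(2,2)$ or $(3,1)$. We have not calculated these vertices, but they would have $4k+10$ derivatives and their averages vanish by the selection rule. The only other diagrams contain one quartic vertex from eq. (\ref{Seff}) and one quartic Nambu-Goto vertex, $-2\sigma(\partial X)^2(\bar\partial X)^2$.

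To sum them we use the fact that the latter vertex equals $\det t/2\sigma$, where $t_{ab}$ is the stress tensor of the free fields \cite{CNST}. Zamolodchikov \cite{Zam} showed that $\langle\det t\rangle=\det\langle t\rangle$ in a translation invariant two dimensional field theory on a cylinder. In a thermal state with free energy density $f$, the right hand side is $f\,(f-T\partial_Tf)$.

We apply this identity to the free fields perturbed by the quartic vertices of eq. (\ref{Seff}), to first order in $a_j$ and $b_j$. In this auxiliary theory $f=-\pi T^2/3+\sum_kf_k$. Its operator $\det t/2\sigma$ differs from the Nambu-Goto vertex by local terms linear in $a_j$ and $b_j$. Those that could contribute to $T^{4k+10}$ have $4k+10$ derivatives and again average to zero. So the sum of the diagrams is the cross term
\begin{equation}
\label{dress}
\frac{f\,(f-T\partial_Tf)}{2\sigma}\,\bigg|_{T^{4k+10}}=\frac{1}{2\sigma}\,\frac{\pi T^2}{3}\,(4k+8)\,f_k\,.
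\end{equation}

Combining eqs. (\ref{fk}) and (\ref{dress}) with the universal terms of eq. (\ref{EST}), we arrive at the asymptotic expansion
\begin{equation}
\label{main}
\sigma(T)\sim\sigma-\frac{\pi T^2}{3}-\frac{\pi^2T^4}{18\,\sigma}-\frac{\pi^3T^6}{54\,\sigma^2}
-\sum_{k=0}^\infty C_k\Sigma_k\Big[\frac{T^{4k+8}}{\sigma^2}+\frac{2\pi(k+2)}{3}\,\frac{T^{4k+10}}{\sigma^3}\Big].
\end{equation}
The coefficients up to $T^6$ are exact. Each of the others has relative corrections suppressed by powers of $1/\lambda$, which may contain logarithms of $T/M$.

\subsection{Scattering of the massless modes}

The same vertices determine the world sheet S-matrix, which provides checks of the calculation. In the notation of ref. \cite{Boot}, and in units $\sigma=1$, the phase shifts in the symmetric, antisymmetric and singlet channels of $O(2)$ are
\begin{equation}
\label{phases}
2\delta_{sym}=\frac s4+\alpha_2s^2+\alpha_3s^3+\dots,\qquad
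2\delta_{anti,\,sing}=\frac s4-\alpha_2s^2+(\alpha_3\pm2\beta_3)s^3+\dots
\end{equation}
Here $s$ is the squared center of mass energy, and $\alpha_2=-22/384\pi$ comes from the loop of massless fields \cite{PS,DFG}.

Let $a(s)=\sum_ja_js^j$ and $b(s)=\sum_jb_js^j$, continued analytically by means of eqs. (\ref{kerB}) and (\ref{kerF}). By eq. (\ref{RF}), a left mover $I$ and a right mover $J$ are annihilated by ${\cal R}$ with amplitude $-s^2\delta_{IJ}/2\sigma$ and by $i{\cal F}$ with amplitude $s^2\epsilon_{IJ}/4\sigma$. The massive fields therefore add to the amplitude for $IJ\to KL$ the term
\begin{equation}
{\cal M}=\frac{s^4}{2\sigma^2}\Big[a(s)\delta_{IJ}\delta_{KL}+a(-s)\delta_{IL}\delta_{KJ}+\frac{b(s)}4\epsilon_{IJ}\epsilon_{KL}+\frac{b(-s)}4\epsilon_{IL}\epsilon_{KJ}\Big].
\end{equation}
Since $S=1+i{\cal M}/2s$, the three phase shifts $2\delta$ change by $s^3/4\sigma^2$ times
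\begin{align}
sym:&\quad a(-s)+\tfrac14b(-s)\,,\nonumber\\
\label{channels}
anti:&\quad-a(-s)+\tfrac12b(s)+\tfrac14b(-s)\,,\\
sing:&\quad2a(s)+a(-s)-\tfrac14b(-s)\,.\nonumber
\end{align}
Setting $s=0$ in these combinations we find, at leading order in $1/\lambda$,
\begin{equation}
\label{alpha}
\alpha_3=\frac{\sigma}{1920\pi}\,(P_0+3Q_0)\,,\qquad\beta_3=\frac{\sigma}{1920\pi}\,(2Q_0-P_0)\,.
\end{equation}
These values satisfy the bootstrap bound $\alpha_3\ge|\beta_3|-1/768$ \cite{Boot}. Inserting $\alpha_3$ in eq. (\ref{EST}) gives $-\pi^5\Sigma_0T^8/3375\,\sigma^2$. This agrees with eq. (\ref{main}), since $C_0=\pi^5/3375$.

A second check comes from energies $M^2\ll s\ll\sigma$. There the string should behave as a critical superstring in flat space, whose phase shifts have no $s^2$ term. In this limit the anomaly terms of the six scalars and four fermions give $a(s)\to-10/(96\pi s)$, and the vacuum polarization gives $b(s)/4\to-12/(96\pi s)$. The three channels (\ref{channels}) then receive $(22,-22,-22)\,s^2/384\pi\sigma^2$. This cancels the $\alpha_2$ terms exactly, and so tests both the field content and the fermion charges. The cancellation of $\alpha_2$ by fields coupled to ${\cal R}$ or ${\cal F}$ is the mechanism discussed in \cite{DG}.

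Finally, for a single transverse field the argument leading to eq. (\ref{dress}) gives the ratio $2\pi/3\sigma$ between the non universal coefficients of $T^{10}$ and $T^8$. This is the value obtained from the thermodynamic Bethe ansatz for three dimensional flux tubes \cite{Boot,Caselle}.

\section{Conclusions}

The twisted D4-brane space has the two properties sought in ref. \cite{BBF}: a deconfining transition, at the temperature (\ref{TC}), and a string tension that decreases as $-\pi T^2/3$ at low temperatures. Equation (\ref{main}) extends the holographic calculation of $\sigma(T)$ from the universal terms of ref. \cite{AK} to all powers of $T$. At strong coupling every thermal coefficient is negative. The first term that depends on the model is
\begin{equation}
\label{T8}
-\frac{2\pi^5}{3375}\,\frac{T^8}{\sigma^2}\,\Big[\frac1{M^2}+\frac1{\Omega_1^2}+\frac1{\Omega_2^2}+\sum_{\pm,\pm}\frac{6}{(M\pm\Omega_1\pm\Omega_2)^2}\Big].
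\end{equation}
It exceeds the $T^8$ term of the Nambu-Goto square root by a factor of order $\lambda$. It diverges when either twist is removed, which shows why it is not accessible to perturbation theory in the untwisted model.

The gap (\ref{gap}) is largest for $\Omega_1=\Omega_2=M/4$. In this case $m=M/4$, $\nu=(\sqrt{13}-2)M/6$, $T_C\simeq0.143\,M$, $\sigma\simeq0.0171\,\lambda M^2$ and
\begin{equation}
\sigma(T)\sim\sigma-\frac{\pi T^2}{3}-\frac{\pi^2T^4}{18\,\sigma}-\frac{\pi^3T^6}{54\,\sigma^2}-\frac{86\,\pi^5\,T^8}{2025\,\sigma^2M^2}-\frac{344\,\pi^6\,T^{10}}{6075\,\sigma^3M^2}-\dots
\end{equation}

The three loop series diverges, because $f_{k+1}/f_k\simeq(2kT/m)^4$ for large $k$. Its smallest term is of order $e^{-2m/T}$, the Boltzmann factor for a pair of the lightest massive modes. We have calculated the exponentially small terms only at one loop, in eq. (\ref{oneloop}). The term (\ref{T8}) dominates over them when $m/T$ is large compared with $\ln\lambda$.

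The model shares the usual limitations of supergravity duals. Since $T_C^2/\sigma\sim1/\lambda$, the tension changes only by a small fraction before the transition, and at short distances the potential is that of the five dimensional theory. So our non universal coefficients are not predictions for pure Yang-Mills theory. The calculation, however, uses the background only through eqs. (\ref{SB}) and (\ref{Dirac}). It applies to any weakly curved confining space whose internal fluctuations have this form with non zero masses.

Two recent articles treat related questions. Pr\'eau \cite{Preau} found that in the untwisted model two world sheet fermions form a pseudoscalar bound state coupled to ${\cal F}$, similar to the axion seen on the lattice. The Hagedorn temperature of holographic theories with angular velocities or chemical potentials was studied in \cite{BCCC}. It would be interesting to follow the bound state into the range (\ref{range}), where the internal modes are gapped.

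\end{document}
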